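\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OOO}{\mathcal O}
\newcommand{\EEE}{\mathcal E}
\newcommand{\GGG}{\mathcal G}
\newcommand{\MMM}{\mathcal M}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Proj}{\operatorname{Proj}}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\title{Fano--Enriques threefolds and elliptic pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let a normal projective threefold contain a smooth Enriques surface
as an ample Cartier divisor, without being a cone over it. We give a
short proof of Prokhorov's theorem that its degree is at most $32$,
with equality for exactly one polarized threefold.
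\end{abstract}
\maketitle

\section{Introduction}
This note is about the threefolds on which an Enriques surface can lie
as an ample divisor, a subject that goes back to Fano \cite{Fano}.

A \emph{Fano--Enriques threefold} is a pair $(U,A)$ in which $U$ is a
normal projective threefold and $A\subset U$ is a smooth Enriques
surface that is an ample Cartier divisor. One excludes generalized
cones, that is, $\PP^1$-bundles over $A$ with the negative section
contracted. The \emph{genus} $g$ is given by $A^3=2g-2$. Our aim is a
new proof of the following result.

\begin{theorem}[Prokhorov \cite{Pr07}]\label{main}
Every Fano--Enriques threefold has genus $g\le17$. There is one of
genus $17$, denoted $(U_{32},A_{32})$, and any other of this genus is
isomorphic to it as a polarized variety.
\end{theorem}

Fano's work was taken up by Conte and Murre \cite{CM}. For terminal
$U$ one has $g\le13$, by the classification of Bayle and Sano
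\cite{Bayle,Sano} and Minagawa's smoothing theorem \cite{Min}.
Prokhorov's proof starts from these results, runs an equivariant
minimal model program on a double cover of $U$, and studies the
resulting Mori fibre spaces with the help of \cite{Pr05}. The bound
can also be reached through Karzhemanov's classification of Gorenstein
Fano threefolds of large degree \cite{Kar}. For very ample $A$ it was
found independently by Knutsen, Lopez and Mu\~noz \cite{KLM}, using
Gaussian maps and a long case analysis of polarizations. Ciliberto,
Dedieu, Galati and Knutsen \cite{CDGK} gave a much simpler argument
when $A$ is very ample and contains no smooth rational curve.

The proof below needs neither assumption. An elliptic pencil of
smallest degree $2e$ on $A$ gives an elliptic fibration of its K3 cover
$S$. We extend it to the double cover of $U$. The new fibres are del
Pezzo surfaces of degree $2e$, so $e\le4$. For $g\ge17$ the
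connectedness lemma rules out $e\le2$. For $e=3,4$ we also extend a map
of degree two from $S$ to a ruled surface, and adjunction on a single
surface gives both the bound and the case of equality. Like
\cite{Pr07}, we begin with Cheltsov's theorem on the singularities of
$U$. After that we use no minimal model program for threefolds and no
classification of Fano threefolds.

The closest earlier work is \cite{CDGK}. There two elliptic pencils on
$S$, and groups like those in Lemma~\ref{vanishing}(a),(c), are used to
estimate the cohomology of the twisted tangent bundle, and the
polarization of $A_{32}$ is identified as $4(E+E')$. Isotropic classes
and Theorem~\ref{KL} were already applied to this problem in
\cite{KLM}. Extending morphisms from ample divisors is a technique of
Grothendieck, Sommese and Fujita; see \cite{SGA2,BI}. Applying the
connectedness lemma to two fibres is a device found in \cite{Jiang}.
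Lemma~\ref{degree} is a case of Hartshorne's bound for the
self-intersection of a curve \cite{Ha}. The example in
\S\ref{example} is Prokhorov's.

\section{Preliminaries}
We work over $\CC$ and use the terminology of \cite{KM}. Besides
textbook material, we rely on the following three results.

\begin{theorem}[\cite{Ch}]\label{Ch}
If $(U,A)$ is a Fano--Enriques threefold, then $2(K_U+A)\sim0$ and the
singularities of $U$ are canonical.
\end{theorem}

\begin{theorem}[\cite{KL}]\label{KL}
Let $D$ be an effective divisor on an Enriques surface, with $D^2>0$.
If $D\cdot\Delta\ge-1$ for every effective $\Delta$ with
$\Delta^2=-2$, then $H^1(\OOO(D))=0$.
\end{theorem}

\begin{theorem}[Connectedness lemma, {\cite[17.4]{Utah}}]\label{conn}
Let $W$ be a normal projective variety and $B$ an effective
$\mathbb Q$-divisor such that $-(K_W+B)$ is $\mathbb Q$-Cartier, nef
and big. Then the locus where $(W,B)$ is not klt is connected.
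\end{theorem}

\subsection{}
Fix a Fano--Enriques threefold $(U,A)$. It is smooth along $A$. Put
$H:=A|_A$ and $d:=H^2=2g-2$. The class $K_U+A$ restricts to $K_A$, so
it has order two. It defines a normal double cover $\pi\colon V\to U$,
\'etale over the smooth locus; let $\tau$ be the covering involution.
Then $S:=\pi^{-1}(A)$ is the K3 cover of $A$, the divisor $S\sim-K_V$
is ample and Cartier, and $V$ has canonical singularities
\cite[5.20]{KM}. A closed subset of $V$ that misses $S$ is finite. This
applies to $\Sing V$ and to the fixed locus of $\tau$.

For a divisor $D$ on $A$ we write $\tilde D$ for its pull-back to $S$.
Thus $S|_S=\tilde H$. Let $S_n\subset V$ be the subscheme with ideal
$\OOO_V(-nS)$.

\begin{lemma}\label{lines}
The rational curves $\ell\subset V$ with $S\cdot\ell=1$ lie in a
countable union of proper closed subsets.
\end{lemma}
\begin{proof}
Let $V'\to V$ be a resolution. If a rational curve $\ell$ passes through
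a very general point, its proper transform $\ell'$ is free
\cite[II.3.11]{Ko}. As $V$ is canonical,
$S\cdot\ell\ge-K_{V'}\cdot\ell'\ge2$.
\end{proof}

\begin{lemma}\label{extension}
\textup{(i)} Let $D$ be a Weil divisor on $V$ with
$H^1(S,D|_S-k\tilde H)=0$ for all $k\ge1$. Then
$H^0(V,D)\to H^0(S,D|_S)$ is onto.

\textup{(ii)} Let $\varphi\colon S\to\Sigma$ be a morphism to a smooth
projective variety with $H^1(S,\varphi^*T_\Sigma(-k\tilde H))=0$ for all
$k\ge1$. Then $\varphi$ extends to a Zariski neighbourhood of $S$ in
$V$.
\end{lemma}
\begin{proof}
For any Weil divisor $D$, the sheaf $\OOO_V(D)$ has depth $\ge2$ at
closed points. So $H^i(V,D-nS)=0$ for $i\le1$ and $n\gg0$, by the
Enriques--Severi--Zariski lemma \cite[XII, \S1]{SGA2}. Hence
\begin{equation}\label{formal}
H^0(V,D)=\varprojlim H^0(S_n,D|_{S_n}).
\end{equation}
In (i), sections lift from each $S_k$ to $S_{k+1}$, and we are done.

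In (ii), the $k$-th group contains the obstruction to extending a
morphism from $S_k$ to $S_{k+1}$ \cite[III, \S5]{SGA1}. We therefore get
compatible extensions $\varphi_n\colon S_n\to\Sigma\subset\PP^r$. Put
$\MMM_n:=\varphi_n^*\OOO(-1)$. By Serre vanishing and duality,
$\sum_{k\in\ZZ}h^1(S,\MMM_1(k\tilde H))$ is finite. This sum bounds the
codimension of the image of
\[
H^0(S_n,\MMM_n(mS))\longrightarrow H^0(S,\MMM_1(m\tilde H))
\]
for all $m$ and $n$. So for a large fixed $m$ all these images are
nonzero. The spaces are finite-dimensional, so there is a compatible
system of sections $u=(u_n)$ with $u_1\ne0$.

Let $x_0,\dots,x_r$ be the coordinates of $\PP^r$. By \eqref{formal},
the products $ux_i$ are sections $\sigma_i\in H^0(V,mS)$. Let $P\in S$
be a point with, say, $x_0(\varphi(P))\ne0$. Then $\sigma_0$ divides
each $\sigma_i$ in every $\OOO_{S_n,P}$, hence in $\OOO_{V,P}$ by
Krull's theorem. Thus $(\sigma_0:\dots:\sigma_r)$ is regular along $S$,
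and it restricts to $\varphi$ because $u_1\neq0$. It satisfies the
equations of $\Sigma$ on every $S_n$, hence on $V$.
\end{proof}

\subsection{}\label{lattice}
Except in \S\ref{example}, we assume from here on that $d\ge32$. The
lattice $\Num A$ is even and unimodular, of signature $(1,9)$. Choose
an isotropic class $E$ with $e:=H\cdot E$ positive and minimal. It is
primitive. It is also nef, since reflection in a $(-2)$-curve $R$ with
$E\cdot R<0$ would lower its degree.

By unimodularity there are isotropic classes $E'$ with $E\cdot E'=1$.
They have positive degree; choose one with $a:=H\cdot E'$ minimal. Then
$a\ge e$ and
\[
H\equiv aE+eE'+w,\qquad w\in N:=\langle E,E'\rangle^\perp\simeq E_8(-1).
\]
For $u\in N$, the class $E'+u-\frac12u^2E$ is isotropic and has product
$1$ with $E$. So its degree is at least $a$, that is,
\begin{equation}\label{minimal}
2\,w\cdot u\ge e\,u^2\qquad\text{for all } u\in N.
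\end{equation}
In other words, no point of $N$ is nearer to $w/e$ than the origin.
The covering radius of $E_8$ is $1$ \cite[Ch.~4, \S8.1]{CS}, so
$-e^2\le w^2\le0$. Since $d=2ae+w^2$, we get
\begin{equation}\label{d}
e^2\le 2ae-e^2\le d\le 2ae.
\end{equation}

We need one more inequality. Suppose that $\Delta^2=-2$, and that
$m:=\Delta\cdot E$ and $n:=D\cdot E$ are positive. The class
$mD-n\Delta$ is orthogonal to $E$, so its square is $\le0$. This reads
\begin{equation}\label{hodge}
D\cdot\Delta\ge\frac{mD^2}{2n}-\frac nm.
\end{equation}

\begin{lemma}\label{vanishing}
One has $H^1(S,\tilde D+k\tilde H)=0$ for all $k\ge0$ in each of the
following cases:
\begin{enumerate}
\item[(a)] $D=H-2E$;
\item[(b)] $D=H-(16/e-1)E$ and $e\in\{1,2\}$;
\item[(c)] $D=H-2E'$ and $e\in\{3,4\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the three cases $n=D\cdot E$ equals $e$, $e$, $e-2$, and $D^2$ equals
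\[
d-4e,\qquad d-32+2e,\qquad d-4a.
\]
All these numbers are positive. Indeed, \eqref{d} gives $d^2\ge32e^2$,
and in case (c) it gives $4a\le2d/e+2e\le2d/3+8<d$. So $D+kH$ and
$D+kH+K_A$ have positive square and are effective by Riemann--Roch.
Since $\pi_*\OOO_S=\OOO_A\oplus\OOO_A(K_A)$, Theorem~\ref{KL} reduces us
to showing $D\cdot\Delta>-2$ for each effective $\Delta$ with
$\Delta^2=-2$. Note that $H\cdot\Delta\ge1$ and $m=\Delta\cdot E\ge0$.

In case (a) this is clear for $m\le1$. For $m\ge2$, \eqref{hodge} and
\eqref{d} give
\[
D\cdot\Delta\ge\frac{d-4e}{e}-\frac e2\ge\frac d{2e}-4>-2.
\]
In cases (b) and (c) we have $n\le2$, so \eqref{hodge} settles $m>0$.
Let $m=0$. In case (b), $D\cdot\Delta=H\cdot\Delta>0$. In case (c),
write $\Delta\equiv\alpha E+u$ with $u\in N$ and $u^2=-2$. Then
$D\cdot\Delta=H\cdot\Delta-2\alpha$, which is $\ge-1$ if $\alpha\le1$.
If $\alpha\ge2$, the same holds because \eqref{minimal} gives
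\[
H\cdot\Delta=\alpha e+w\cdot u\ge(\alpha-1)e\ge2\alpha-1.\qedhere
\]
\end{proof}

\begin{lemma}\label{free}
The class $L:=E+E'$ is nef, the system $|\tilde L|$ is free, and
$\tilde E$ is the fibre class of an elliptic fibration
$f\colon S\to\PP^1$.
\end{lemma}
\begin{proof}
We have $L^2=2$ and $L\cdot E=1$. Let $R$ be a $(-2)$-curve. If
$E\cdot R>0$, then $L\cdot R\ge0$ by \eqref{hodge}. If $E\cdot R=0$,
then $E'\cdot R\ge0$, since otherwise reflection in $R$ would lower $a$.
So $L$ is nef.

The base locus of a nef and big divisor on a K3 surface is empty or a
smooth rational curve \cite{SD}. That of $\tilde L$ is preserved by the
free involution $\tau|_S$, so it is empty. The nef isotropic class
$\tilde E$ is a multiple of the fibre class of an elliptic fibration.
The multiple is $1$, because $\tilde L\cdot\tilde E=2$ and a free system
cannot have degree $1$ on an elliptic curve.
\end{proof}

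\subsection{}\label{fibration}
We have $f^*T_{\PP^1}=\OOO_S(2\tilde E)$. By Lemma~\ref{vanishing}(a),
Serre duality and Lemma~\ref{extension}(ii), $f$ extends to a map
$V\dashrightarrow\PP^1$ that is regular outside a finite set disjoint
from $S$. Let $W$ be the normalization of its graph in $V\times\PP^1$,
with projection $\bar f\colon W\to\PP^1$.

The morphism $W\to V$ contracts no divisor and is an isomorphism near
$S$, which we also regard as a surface in $W$. Hence $W$ is canonical,
and $-K_W\sim S$ is nef, big and $\bar f$-ample. A general fibre $Y$ of
$\bar f$ has at worst Du Val singularities \cite[5.17]{KM}, and the
irreducible curve $S\cap Y\sim-K_Y$ is ample on it. So $Y$ is a del
Pezzo surface, and
\[
2e=\tilde H\cdot\tilde E=K_Y^2\le9.
\]
This leaves two cases:
\begin{itemize}
\item[(I)] $e\in\{1,2\}$;
\item[(II)] $e\in\{3,4\}$.
\end{itemize}
Theorem~\ref{main} follows from Propositions \ref{exists}, \ref{caseI}
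and~\ref{caseII}.

\section{An example}\label{example}
We recall the construction from \cite{Pr07}. Embed
$Q=\PP^1\times\PP^1$ in $\PP^8$ by the monomials $z_{ij}=\xi^i\eta^j$,
$0\le i,j\le2$, where $\xi,\eta$ are affine coordinates on the factors.
Let $V_0\subset\PP^9$ be the cone over $Q$, with extra coordinate $z$.
It is normal, of degree $8$. The involution
\[
\tau_0\colon\quad z_{ij}\longmapsto(-1)^{i+j}z_{ij},\qquad
z\longmapsto-z
\]
has five fixed points on $V_0$, namely the vertex and four points of
$Q=V_0\cap\{z=0\}$. Let $S_0\subset V_0$ be cut out by a general
$\tau_0$-invariant quadratic form.

\begin{proposition}\label{exists}
The pair $(U_{32},A_{32}):=(V_0/\tau_0,\,S_0/\tau_0)$ is a
Fano--Enriques threefold with $g=17$.
\end{proposition}
\begin{proof}
The squares of the coordinates are invariant, so the invariant forms
define a free system. Hence $S_0$ is smooth and misses the fixed
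points. Projection from the vertex makes $S_0$ a double cover of $Q$
branched in a member of $|-2K_Q|$, so $S_0$ is a K3 surface. Thus
$A_{32}$ is a smooth Enriques surface and an ample Cartier divisor, with
$A_{32}^3=\frac12S_0^3=32$. Finally, $U_{32}$ is unirational and
$A_{32}$ is not, so $U_{32}$ is not a generalized cone over $A_{32}$.
\end{proof}

\section{Case (I)}
\begin{proposition}\label{caseI}
Case \textup{(I)} does not occur.
\end{proposition}

\begin{lemma}\label{lct}
Let $Y$ be a del Pezzo surface of degree $2$ or $4$ with at worst Du
Val singularities. Every subsystem $\Lambda\subset|-K_Y|$ of codimension
$\le1$ has a member $D$ such that $(Y,cD)$ is klt in each of these cases:
\[
c<1\text{ and $Y$ is smooth};\qquad c<\tfrac12\text{ and }K_Y^2=4;
\qquad c<\tfrac16.
\]
\end{lemma}
\begin{proof}
The anticanonical map $\psi$ of $Y$ is a double cover of $\PP^2$ or an
embedding in $\PP^4$ \cite[Ch.~8]{Do}. We may assume that $\Lambda$ is
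given by the hyperplanes through a point $p$. Take $D$ general. If
$p\notin\psi(\Sing Y)$, then $D$ misses $\Sing Y$. It is then smooth, by
Bertini's theorem and because $d\psi\ne0$ at smooth points of $Y$. So
any $c<1$ will do.

Suppose that $p=\psi(P)$ with $P$ singular. Let $\mu\colon Y'\to Y$ be
the minimal resolution, which is crepant, and let $Z$ be the fundamental
cycle over $P$. Then $\mathfrak m_P\OOO_{Y'}=\OOO_{Y'}(-Z)$ \cite{Ar}.
In degree $4$ the base ideal of $\Lambda$ is $\mathfrak m_P$. In degree
$2$ it is $(x,y)$, where $Y$ has local equation $z^2=h(x,y)$ with
$h\in(x,y)^2$; so $\mathfrak m_P$ is integral over it. In both cases
the base ideal generates $\OOO_{Y'}(-Z)$.

Hence $\mu^*D$ is the sum of $Z$ and a general member of a free system,
and its support has simple normal crossings. The coefficients of $Z$
are at most $6$, and at most $2$ for types $\mathrm A$ and $\mathrm D$.
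In degree $4$ only these types occur, because $\rho(Y')=6$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{caseI}]
Put $t:=16/e-2$, so that $t=14$ for $e=1$ and $t=6$ for $e=2$. We have
$R^1\bar f_*\OOO_W=0$ by Kawamata--Viehweg vanishing. This gives an
exact sequence of vector bundles on $\PP^1$,
\begin{equation}\label{sequence}
0\longrightarrow\OOO\longrightarrow\EEE:=\bar f_*\OOO_W(S)
\longrightarrow\EEE':=f_*\OOO_S(\tilde H)\longrightarrow0.
\end{equation}
By Lemma~\ref{vanishing}(b) and the Leray sequence,
$H^1(\EEE'(-t-1))=0$. So every quotient line bundle of $\EEE'$ has
degree $\ge t$. Write $\EEE=\bigoplus\OOO(n_i)$ with
$n_0\le n_1\le\cdots$. We claim that
\begin{equation}\label{n1}
n_1\ge t/2,\qquad\text{and}\qquad n_1\ge t\ \text{ if the general fibre
$Y$ is singular.}
\end{equation}

The cokernel of $\OOO\to\OOO(n_0)\oplus\OOO(n_1)$ is a quotient of
$\EEE'$. If this map is nonzero, the cokernel modulo torsion is a line
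bundle of degree $\le n_0+n_1\le2n_1$. Otherwise the cokernel maps onto
$\OOO(n_1)$. This proves the first inequality.

If $Y$ is singular, then $\Sing W$ contains a curve dominating $\PP^1$.
This curve misses $S$. Let $\Gamma$ be its normalization. Sections of
$\OOO_W(S)$, viewed as rational functions, restrict to regular functions
on $\Gamma$. Taking the trace to $\PP^1$ and dividing by the degree
splits \eqref{sequence}. Thus $\EEE\simeq\OOO\oplus\EEE'$, and
$n_1\ge t$.

The sections of $\EEE(-n_1)$ generate a subbundle of corank $\le1$. So
$|S-n_1Y|$ cuts out on a fixed general fibre $Y$ a subsystem of
$|-K_Y|$ of codimension $\le1$. Put $c:=2/n_1$. By \eqref{n1},
$c\le2/3$; if $Y$ is singular, then $c\le1/3$ for $K_Y^2=4$ and
$c\le1/7$ for $K_Y^2=2$. Lemma~\ref{lct} thus yields $B\in|S-n_1Y|$
such that $(Y,cB|_Y)$ is klt. By inversion of adjunction
\cite[5.50]{KM}, $(W,cB)$ is klt near $Y$.

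Take two other fibres $Y_1$ and $Y_2$. The divisor
\[
-(K_W+Y_1+Y_2+cB)\equiv(1-c)S
\]
is nef and big. The non-klt locus of $(W,Y_1+Y_2+cB)$ contains $Y_1$
and $Y_2$ and misses $Y$. Its image in $\PP^1$ is therefore a finite set
with at least two points, contrary to Theorem~\ref{conn}.
\end{proof}

\section{Case (II)}
\begin{proposition}\label{caseII}
In case \textup{(II)} we have $g=17$, and there is an isomorphism
$U\simeq U_{32}$ taking $A$ to a member of $|A_{32}|$.
\end{proposition}

\subsection{Construction}\label{construction}
The bundle $f_*\OOO_S(\tilde L)$ has rank $\tilde L\cdot\tilde E=2$. Its
degree is $2$, because $h^0(\tilde L)=4$ and $h^1(\tilde L)=0$. Let
$\Sigma\to\PP^1$ be its projectivization. As $|\tilde L|$ is free, there
is a morphism $\varphi\colon S\to\Sigma$ over $\PP^1$, of degree $2$,
with $\varphi^*|\OOO_\Sigma(1)|=|\tilde L|$. The relative tangent bundle
of $\Sigma$ pulls back to $2\tilde L-2\tilde E=2\tilde E'$, so we have
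an exact sequence
\[
0\longrightarrow\OOO_S(2\tilde E')\longrightarrow\varphi^*T_\Sigma
\longrightarrow\OOO_S(2\tilde E)\longrightarrow0.
\]
By Lemma~\ref{vanishing}(a),(c), Serre duality and
Lemma~\ref{extension}(ii), $\varphi$ extends to a neighbourhood of $S$
in $V$. Pulling back $|\OOO_\Sigma(1)|$ and taking closures, we obtain
a linear system $\GGG$ of Weil divisors on $V$ with
$\GGG|_S=|\tilde L|$.

\begin{lemma}\label{degree}
$a+e\le8$.
\end{lemma}
\begin{proof}
Let $G\in\GGG$ be very general. Then $C:=G|_S$ is a smooth irreducible
curve of genus $3$. So $G$ is smooth along $C$, and it is reduced and
irreducible because $S$ is ample. Let $X$ be the minimal resolution of
the normalization of $G$. On $X$ the curve $C$ is the pull-back of $S$.
Hence it is nef and big, it meets every $(-1)$-curve, and
\[
C^2=\tilde H\cdot\tilde L=2(a+e),\qquad K_X\cdot C=4-C^2.
\]
Suppose that $C^2\ge18$. Then $K_X\cdot C<0$, so $X$ is birationally
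ruled and $K_X^2\le9$. Therefore
\[
(K_X+C)^2=K_X^2+8-C^2<0.
\]
In particular $X\not\simeq\PP^2$, and $K_X+C$ is not nef. By the cone
theorem for surfaces, $K_X+C$ is negative on a $K_X$-negative extremal
ray. This ray is not spanned by a $(-1)$-curve. So $X$ is a
$\PP^1$-bundle whose fibres $\ell$ satisfy $C\cdot\ell=1$. As $G$ is
very general, this contradicts Lemma~\ref{lines}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{caseII}]
By \eqref{d} and Lemma~\ref{degree},
\[
32\le d\le2ae\le\tfrac12(a+e)^2\le32.
\]
Hence $g=17$, $a=e=4$ and $w=0$. Thus $\tilde H\sim4\tilde L$.

We next determine $V$. Since $\tilde L$ is ample, $\varphi$ is finite
and $\OOO_\Sigma(1)$ is ample. So
$f_*\OOO_S(\tilde L)\simeq\OOO(1)^{\oplus2}$, and $\Sigma$ is a smooth
quadric $\{q=0\}\subset\PP^3$. The K3 surface $S$ is its double cover
branched along a quartic section $\{b=0\}$. That is,
\[
\bar R:=\bigoplus_{k\ge0}H^0(S,k\tilde L)
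=\CC[x_0,\dots,x_3,y]/(q(x),\,y^2-b(x)),
\]
where $\deg x_i=1$ and $\deg y=2$.

We have $H^1(S,k\tilde L)=0$ for all $k\in\ZZ$. So
Lemma~\ref{extension}(i) applies to every Weil divisor $D$ on $V$ whose
restriction to $S$ is a multiple of $\tilde L$. In particular, if
$D|_S\sim0$, then $D$ is equivalent to an effective divisor missing $S$,
and so $D\sim0$. For $G\in\GGG$ this gives $S\sim4G$ and
$\tau^*G\sim G$.

Put $R:=\bigoplus_{k\ge0}H^0(V,kG)$, and let $s\in R_4$ be an equation
of $S$. Then $V=\Proj R$, and $R/sR=\bar R$ by
Lemma~\ref{extension}(i). So $R$ is generated by $s$ and the lifts of
the $x_i$ and $y$. For reasons of degree they satisfy
\[
q(x)=0,\qquad y^2-b(x)=\lambda s\qquad\text{for some }\lambda\in\CC.
\]
These equations define the ring $\bar R[s]$ if $\lambda=0$, and the ring
$\CC[x_0,\dots,x_3,y]/(q)$ otherwise. Both are domains of dimension
$4=\dim R$, so there are no further relations. If $\lambda=0$, then $V$
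is the cone over $(S,\tilde H)$, contrary to Lemma~\ref{lines}. Hence
$V=\{q=0\}\subset\PP(1,1,1,1,2)$, and $|2G|$ embeds $V$ in $\PP^9$ as
the cone $V_0$ of \S\ref{example}.

It remains to identify $\tau$ and $S$. Since $\tau^*G\sim G$, the
involution $\tau$ is induced by a linear involution of $\CC^{10}$. It
fixes the vertex, so we can choose the coordinate $z$ to be an
eigenvector. Then $\tau$ acts on $Q=V\cap\{z=0\}$ with finitely many
fixed points. An involution exchanging the two rulings of $Q$ fixes a
curve. So $\tau$ acts on each factor of $Q$, and nontrivially. In
suitable coordinates it is $(\xi,\eta)\mapsto(-\xi,-\eta)$, and we may
write
\[
\tau\colon\quad z_{ij}\longmapsto(-1)^{i+j}z_{ij},\qquad
z\longmapsto\pm z.
\]
With the plus sign, the ruling of the cone over $\xi=\eta=0$ would be
fixed pointwise. Hence $\tau=\tau_0$ and $U\simeq U_{32}$.

Finally, $S$ is cut out by a quadratic form that is an eigenvector of
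$\tau$. As $S$ misses the vertex, this form contains $z^2$, so it is
invariant. Therefore $A\in|A_{32}|$.
\end{proof}

\end{document}
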